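\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand\R{\mathbb{R}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{con}{Condition}
\numberwithin{equation}{section}

\begin{document}

\title{The multilinear restriction estimate: a proof by smoothing the energy density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the near-optimal multilinear restriction estimate of Bennett, Carbery and Tao, of its $k$-linear version, and of Bejenaru's refinement for a factor with thin support. The squared modulus of a wave is nonnegative and has its Fourier support in a narrow cone. Both properties survive convolution with a positive band-limited kernel, so the Loomis--Whitney inequality can be iterated with no error terms. The proof uses no wave packets, commutators or Kakeya estimates, and it needs only $C^1$ regularity.
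\end{abstract}

\maketitle

\section{Introduction}

The multilinear restriction theorem of Bennett, Carbery and Tao \cite{BCT} controls a product of waves travelling in transversal directions, up to an arbitrarily small power loss. Bejenaru \cite{Be1} gave a direct proof, and found a gain when one of the waves has thin frequency support. In this note we derive both results from one elementary proposition about nonnegative functions.

Let $n\ge1$, $d=n+1$ and $2\le k\le d$. For $1\le j\le k$, let $U_j\subset\R^n$ be open and bounded, let $\Sigma_j:U_j\to\R^d$ be a $C^1$ map, and set
\[
\calE_jf(x)=\int_{U_j}e^{ix\cdot\Sigma_j(\xi)}f(\xi)\,d\xi .
\]
We always assume that, for some $A\ge1$ and some function $\omega$ with $\omega(\rho)\to0$ as $\rho\to0$,
\begin{equation}\label{reg}
\begin{gathered}
A^{-1}|v|\le|D\Sigma_j(\xi)v|\le A|v|,\\
|\Sigma_j(\xi)-\Sigma_j(\eta)-D\Sigma_j(\xi^0)(\xi-\eta)|\le\omega(\rho)|\xi-\eta|
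\end{gathered}
\end{equation}
for all $v\in\R^n$ and all $\xi,\eta,\xi^0\in U_j$ lying in a set of diameter at most $\rho$. This makes explicit the uniformity understood in the term ``smooth parametrization'' in \cite{BCT,Be1}. It holds for every $C^1$ immersion defined near $\overline{U_j}$, and it passes to open subsets of $U_j$ with the same $A$ and $\omega$.

Let $N_j(\xi)$ be a unit normal to the range of $D\Sigma_j(\xi)$. The hypersurfaces are \emph{transversal} if, for some $\nu>0$,
\begin{equation}\label{trans}
|N_1(\xi_1)\wedge\dots\wedge N_k(\xi_k)|\ge\nu\qquad\text{for all }\xi_j\in U_j .
\end{equation}
For $k=d$ the left side is the absolute value of a determinant. In the three theorems below, $\epsilon>0$, $R\ge1$ and $f_j\in L^2(U_j)$ are arbitrary. The constant $C(\epsilon)$ depends only on $\epsilon,d,A,\omega,\nu$ and an upper bound for the diameters of the $U_j$.

\begin{theo}[{\cite[Theorem 1.16]{BCT}}]\label{T1}
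If $k=n+1$ and \eqref{trans} holds, then
\[
\Big\|\prod_{j=1}^{n+1}\calE_jf_j\Big\|_{L^{2/n}(B(0,R))}\le C(\epsilon)R^\epsilon\prod_{j=1}^{n+1}\|f_j\|_{L^2(U_j)} .
\]
\end{theo}

The factor $R^\epsilon$ is conjectured to be unnecessary, a question that we do not address. With fewer hypersurfaces the statement is the following.

\begin{theo}[{\cite[Section 5]{BCT}}]\label{T2}
If $2\le k\le n$ and \eqref{trans} holds, then
\[
\Big\|\prod_{j=1}^{k}\calE_jf_j\Big\|_{L^{2/(k-1)}(B(0,R))}\le C(\epsilon)R^\epsilon\prod_{j=1}^{k}\|f_j\|_{L^2(U_j)} .
\]
\end{theo}

Bejenaru's refinement concerns a first hypersurface that is thin in $d-k$ directions.

\begin{con}\label{C}
There are $\mu>0$, an affine subspace $\calH\subset\R^d$ of dimension $k$, and unit vectors $N_{k+1},\dots,N_d$ normal to $\calH$, such that $\Sigma_1(U_1)$ lies within distance $\mu$ of $\calH$ and
\[
|\det(N_1(\xi_1),\dots,N_k(\xi_k),N_{k+1},\dots,N_d)|\ge\nu\qquad\text{for all }\xi_j\in U_j .
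\]
\end{con}

\begin{theo}[{\cite[Theorem 1.3]{Be1}}]\label{T3}
If $2\le k\le n$ and Condition \ref{C} holds, then
\[
\Big\|\prod_{j=1}^{k}\calE_jf_j\Big\|_{L^{2/(k-1)}(B(0,R))}\le C(\epsilon)\mu^{\frac{n+1-k}2}R^\epsilon\prod_{j=1}^{k}\|f_j\|_{L^2(U_j)} .
\]
\end{theo}

The original proof of Theorem \ref{T1} has two stages: a multilinear Kakeya inequality, obtained by heat flow, and an induction on scales with wave packets that converts it into a restriction estimate. Guth proved the endpoint Kakeya inequality in \cite{Gu1}. In \cite{Gu2} he gave a short proof of the near-optimal one by applying the Loomis--Whitney inequality at a sequence of scales. Both papers leave the second stage as it was. Bejenaru \cite{Be1} carried the scheme of \cite{Gu2} out directly on the waves. For this he localizes them in space, controls the tails by weighted commutator estimates, and tracks the growth of the frequency supports with margins. Tao \cite{Tao} removed the loss for exponents above $2/n$ by heat flow. He also sketched a proof of Theorem \ref{T1} that compares local averages of $|\calE_jf_j|^2$ at successive scales, using wave packets and the Kakeya inequality. Another approach, through tensor powers and a trace estimate, is proposed by Tacy \cite{Tacy}. Theorem \ref{T3} was generalized in \cite{Be2}, and again by Beltran, Duncan and Hickman \cite{BDH} using Kakeya--Brascamp--Lieb inequalities.

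Our argument works only with the energy densities $g_j=|\calE_jf_j|^2$. The Fourier transform of $g_j$ lives on the chords $\Sigma_j(\xi)-\Sigma_j(\eta)$. On a small piece of the hypersurface these chords make an angle $O(1/\lambda)$ with a fixed hyperplane, where $\lambda$ is as large as we like. Hence, once the frequencies of $g_j$ above $1/r$ are removed, what remains is essentially constant in the normal direction at the much larger scale $\lambda r$. The Loomis--Whitney inequality then lets us remove the frequencies above $1/(\lambda r)$, at a cost independent of $\lambda$. If the removal is done by a positive kernel, the new functions are again nonnegative with Fourier support in the same cones, and the step can be repeated. The waves themselves are never localized in space.

Much of this outline is borrowed. The reduction to small pieces comes from \cite{BCT}. The iteration, with a fixed loss at each of $\log R/\log\lambda$ scales, is that of Guth \cite{Gu2}, which together with \cite{Be1} is the closest earlier work. Local energies are the quantities studied in \cite{Tao}, and low-pass filtering of squared moduli is familiar from the high--low method \cite{GMW}. The slicing in Section \ref{S4} appears in \cite{BDH}. What we add is the observation that positivity and conical Fourier support are all that the iteration needs. The same observation yields Theorems \ref{T2} and \ref{T3} after one application of the Cauchy--Schwarz inequality.

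\section{Notation and a band-limited Loomis--Whitney inequality}\label{S2}

\subsection{Notation}

Put $p=1/(k-1)$ and $|\zeta|_\infty=\max_l|\zeta_l|$. Cubes have sides parallel to the axes. We divide the $d$ coordinates into the $k$ blocks
\[
I_1=\{1\}\cup\{k+1,\dots,d\},\qquad I_j=\{j\}\quad(2\le j\le k).
\]
In the setting of Theorem \ref{T1}, this just means $I_j=\{j\}$ for every $j$.

For a finite complex measure $\sigma$ on $\R^d$ we write $|\sigma|$ for its total variation measure and $\check\sigma(x)=\int e^{ix\cdot\zeta}d\sigma(\zeta)$. For an integrable function $K$ we write $\widehat K(\zeta)=\int e^{-ix\cdot\zeta}K(x)\,dx$, so that $\check\sigma*K=(\widehat K\sigma)^\vee$.

We shall smooth with the kernels
\[
K_r(x)=\prod_{l=1}^d\frac1r\,\kappa\Big(\frac{x_l}r\Big),\qquad
\kappa(t)=\frac1{2\pi}\int_{-1}^1(1-|\tau|)^2e^{it\tau}d\tau=\frac2\pi\,\frac{t-\sin t}{t^3}.
\]
The function $\kappa$ is continuous and strictly positive, and $t^2\kappa(t)\to2/\pi$ as $|t|\to\infty$. Thus $\kappa(t)$ is comparable to $(1+t^2)^{-1}$. Also $\widehat{K_r}(\zeta)=\prod_l(1-r|\zeta_l|)_+^2$ takes values in $[0,1]$ and is supported in $\{|\zeta|_\infty\le1/r\}$.

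\subsection{The Loomis--Whitney inequality}

We use the inequality of \cite{LW} in the following form. If $h_1,\dots,h_k\ge0$ are measurable functions on a product of $k$ probability spaces, and $h_j$ does not depend on the $j$-th variable, then
\begin{equation}\label{LW}
\int\prod_{j=1}^kh_j^p\le\prod_{j=1}^k\Big(\int h_j\Big)^p .
\end{equation}
We recall the proof. For $k=2$ this is Fubini's theorem. For $k>2$, let $H_j$ be the integral of $h_j$ in the last variable. H\"older's inequality, first in that variable and then in the others, gives
\[
\int\prod_{j=1}^kh_j^p\le\int h_k^p\prod_{j<k}H_j^p\le\Big(\int h_k\Big)^p\Big(\int\prod_{j<k}H_j^{\frac1{k-2}}\Big)^{(k-2)p},
\]
and \eqref{LW} follows by induction on $k$.

The next lemma replaces independence of a variable by a bound on the corresponding frequencies.

\begin{lema}\label{step}
There is a constant $C_0\ge1$, depending only on $d$, with the following property. Let $r>0$. For $1\le j\le k$ suppose that $g_j=\check\sigma_j\ge0$, where $\sigma_j$ is a finite complex measure supported in $\{\zeta:|\zeta_l|\le1/r\text{ for all }l\in I_j\}$. Then for every cube $q$ of side $r$,
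\[
\int_q\prod_{j=1}^kg_j^p\le C_0\int_q\prod_{j=1}^k(g_j*K_r)^p .
\]
\end{lema}

\begin{proof}
By scaling we may take $r=1$. In this proof $C$ denotes constants depending only on $d$. Fix $x\in q$. Given $j$, write $y=(y_{I_j},y')$, where $y'$ lists the coordinates outside $I_j$, and define
\[
h_j(y')=\int_{\R^{I_j}}g_j(s,y')\prod_{l\in I_j}\kappa(x_l-s_l)\,ds .
\]
Fix a Schwartz function $\psi$ on $\R^{I_j}$ with $\widehat\psi=1$ on $[-1,1]^{I_j}$. For $y\in q$ we have $|x-y|_\infty\le1$, so the decay of $\psi$ gives $|\psi(y_{I_j}-s)|\le C\prod_{l\in I_j}\kappa(x_l-s_l)$. The support condition and the positivity of $g_j$ now yield
\[
g_j(y)=\int_{\R^{I_j}}g_j(s,y')\psi(y_{I_j}-s)\,ds\le Ch_j(y'),\qquad y\in q.
\]
Since $\kappa$ is bounded below on $[-1,1]$,
\[
\int_qh_j(y')\,dy\le C\int h_j(y')\prod_{l\notin I_j}\kappa(x_l-y_l)\,dy'=C\,(g_j*K_1)(x).
\]
Regard $q$ as a product of $k$ unit cubes, one for each block. Then \eqref{LW} gives
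\[
\int_q\prod_jg_j^p\le C_0\prod_j\big((g_j*K_1)(x)\big)^p,
\]
and it remains to integrate over $x\in q$.
\end{proof}

\section{The induction argument for Theorem \ref{T1}}\label{S3}

We allow any $k$ until the last paragraph of this section. Given $\epsilon>0$, fix an integer $\lambda\ge2$ with $C_0\le\lambda^{2p\epsilon}$, and define the truncated cones
\[
\Gamma_j=\big\{\zeta\in\R^d:\ |\zeta|_\infty\le1,\ \ |\zeta_l|\le\lambda^{-1}|\zeta|_\infty\text{ for all }l\in I_j\big\}.
\]

\begin{prop}\label{cone}
For $1\le j\le k$ suppose that $g_j=\check\sigma_j\ge0$, where $\sigma_j$ is a finite complex measure supported in $\Gamma_j$. If $Q$ is a cube of side $L=\lambda^M$, where $M\ge0$ is an integer, then
\[
\int_Q\prod_{j=1}^kg_j^p\le L^{d+2p\epsilon}\prod_{j=1}^k\Big(|\sigma_j|\{|\zeta|_\infty\le1/L\}\Big)^p .
\]
\end{prop}

\begin{proof}
Let $g_{j,0}=g_j$ and $g_{j,m+1}=g_{j,m}*K_{\lambda^{m+1}}$. Then $g_{j,m}\ge0$, and $g_{j,m}=\check\sigma_{j,m}$ for a measure with $|\sigma_{j,m}|\le|\sigma_j|$ that is supported in $\Gamma_j\cap\{|\zeta|_\infty\le\lambda^{-m}\}$. On this set $|\zeta_l|\le\lambda^{-m-1}$ for all $l\in I_j$. For $m<M$, tile $Q$ by cubes of side $r=\lambda^{m+1}$ and apply Lemma \ref{step} on each of them. This gives
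\[
\int_Q\prod_jg_{j,m}^p\le C_0\int_Q\prod_jg_{j,m+1}^p .
\]
After $M$ steps we have lost a factor $C_0^M\le L^{2p\epsilon}$. Finally, $|Q|=L^d$ and
\[
g_{j,M}\le|\sigma_{j,M}|(\R^d)\le|\sigma_j|\{|\zeta|_\infty\le1/L\}. \qedhere
\]
\end{proof}

We now bring the hypersurfaces into a position where the proposition applies. From here on, the constants in $\lesssim$ and $\approx$ may depend on the same quantities as $C(\epsilon)$.

Cut each $U_j$ by a grid of open cubes of diameter $\rho$, where $\rho\approx1$ is chosen below. There are $O(1)$ pieces, so it is enough to prove the estimates for one piece of each $U_j$, which we again call $U_j$. Pick $\xi_j^0\in U_j$ and put $N_j=N_j(\xi_j^0)$. For Theorem \ref{T3}, take $N_{k+1},\dots,N_d$ from Condition \ref{C}. For Theorem \ref{T2}, let them be an orthonormal basis of $\{N_1,\dots,N_k\}^\perp$. In every case the matrix $T$ with rows $N_1,\dots,N_d$ has unit rows and $\nu\le|\det T|\le1$. Hence $T$ and $T^{-1}$ are bounded in terms of $d$ and $\nu$. Set
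\[
S_j=T\Sigma_j,\qquad u_j(y)=\calE_jf_j(T^ty)=\int_{U_j}e^{iy\cdot S_j(\xi)}f_j(\xi)\,d\xi .
\]
There is a cube $Q$ of side $L=\lambda^M\approx R$ with $B(0,R)\subset T^tQ$, and then
\begin{equation}\label{change}
\int_{B(0,R)}\prod_j|\calE_jf_j|^{2p}\le\int_Q\prod_j|u_j|^{2p}.
\end{equation}

Let $\xi,\eta\in U_j$. If $\omega(\rho)\le1/(2A)$, then \eqref{reg} gives
\begin{equation}\label{bilip}
c|\xi-\eta|\le|S_j(\xi)-S_j(\eta)|_\infty\le c^{-1}|\xi-\eta|,
\end{equation}
where $c>0$ depends only on $d,A,\nu$. The $j$-th coordinate of $S_j(\xi)-S_j(\eta)$ is $N_j\cdot(\Sigma_j(\xi)-\Sigma_j(\eta))$. Since $N_j$ is normal to the range of $D\Sigma_j(\xi_j^0)$, this coordinate has size at most $\omega(\rho)|\xi-\eta|$, again by \eqref{reg}. Choose $\rho\le c$ with $\omega(\rho)\le\min(1/(2A),c/\lambda)$. Then
\begin{equation}\label{chord}
\text{every }\zeta\in S_j(U_j)-S_j(U_j)\text{ satisfies }|\zeta|_\infty\le1\text{ and }|\zeta_j|\le\lambda^{-1}|\zeta|_\infty .
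\end{equation}

Expanding the square, we see that $|u_j|^2=\check\sigma_j$, where $\sigma_j$ is the image of the finite measure $f_j(\xi)\overline{f_j(\eta)}\,d\xi\,d\eta$ under $(\xi,\eta)\mapsto S_j(\xi)-S_j(\eta)$. By \eqref{chord}, $\sigma_j$ is supported in $\Gamma_j$ whenever $I_j=\{j\}$. By \eqref{bilip} and the inequality $2ab\le a^2+b^2$,
\begin{equation}\label{mass}
|\sigma_j|\{|\zeta|_\infty\le1/L\}\le\iint_{|\xi-\eta|\le1/(cL)}|f_j(\xi)||f_j(\eta)|\,d\xi\,d\eta\lesssim L^{-n}\|f_j\|_{L^2}^2 .
\end{equation}

Now let $k=d$, so that $p=1/n$ and $I_j=\{j\}$ for all $j$. Proposition \ref{cone} and \eqref{mass} give
\[
\int_Q\prod_{j=1}^d|u_j|^{2/n}\lesssim L^{d+2\epsilon/n}\prod_{j=1}^d\big(L^{-n}\|f_j\|_{L^2}^2\big)^{1/n}=\Big(L^\epsilon\prod_{j=1}^d\|f_j\|_{L^2}\Big)^{2/n}.
\]
In view of \eqref{change} and $L\approx R$, this proves Theorem \ref{T1}. \qed

\section{The argument for Theorems \ref{T2} and \ref{T3}}\label{S4}

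Let $k<d$, and keep the notation and reductions of Section \ref{S3}. The measures $\sigma_2,\dots,\sigma_k$ can be used as they are. The measure $\sigma_1$ need not be supported in $\Gamma_1$, because $I_1$ now contains the last $d-k$ coordinates. We therefore replace $|u_1|^2$ by a majorant that does not depend on those coordinates.

Let $\Phi:U_1\to\R^n$ be $S_1$ with its first coordinate deleted. By \eqref{chord} and $\lambda\ge2$, the deletion does not change $|S_1(\xi)-S_1(\eta)|_\infty$. So \eqref{bilip} shows that the $C^1$ map $\Phi$ is bi-Lipschitz, and hence a diffeomorphism onto a bounded open set $V$, with $|\det D\Phi|\approx1$. Write the points of $V$ as $(s,t)\in\R^{k-1}\times\R^{d-k}$. Then $S_1(\Phi^{-1}(s,t))=(\varphi(s,t),s,t)$ for a function $\varphi$ on $V$, and changing variables gives
\[
u_1(y)=\iint e^{iy\cdot(\varphi(s,t),s,t)}F(s,t)\,ds\,dt,
\]
where $F$ vanishes outside $V$ and $\|F\|_{L^2}\approx\|f_1\|_{L^2}$.

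The coordinates of $t$ are the numbers $N_l\cdot\Sigma_1(\xi)$ with $l>k$. Under Condition \ref{C}, $t$ is therefore confined to a cube $J\subset\R^{d-k}$ of side $2\mu$. In the setting of Theorem \ref{T2} the same is true with $\mu=1$, by \eqref{chord}. By the Cauchy--Schwarz inequality in $t$,
\[
|u_1(y)|^2\le g_1(y):=|J|\int_J\Big|\int e^{iy\cdot(\varphi(s,t),s,t)}F(s,t)\,ds\Big|^2dt .
\]
Here $g_1=\check\tau$, where $\tau$ is the image of the finite measure $|J|\,F(s,t)\overline{F(s',t)}\,ds\,ds'\,dt$ under
\[
(s,s',t)\mapsto\big(\varphi(s,t)-\varphi(s',t),\,s-s',\,0\big).
\]
These points belong to $S_1(U_1)-S_1(U_1)$ and their last $d-k$ coordinates vanish. By \eqref{chord}, $\tau$ is supported in $\Gamma_1$. As in \eqref{mass},
\[
|\tau|\{|\zeta|_\infty\le1/L\}\le|J|\iiint_{|s-s'|_\infty\le1/L}|F(s,t)||F(s',t)|\,ds\,ds'\,dt\lesssim\mu^{d-k}L^{-(k-1)}\|f_1\|_{L^2}^2 .
\]

Apply Proposition \ref{cone} to $g_1,|u_2|^2,\dots,|u_k|^2$. Since $p(k-1)=1$ and $d=n+1$, we obtain
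\[
\begin{split}
\int_Q\prod_{j=1}^k|u_j|^{2p}&\lesssim L^{d+2p\epsilon}\big(\mu^{d-k}L^{-(k-1)}L^{-n(k-1)}\big)^p\prod_{j=1}^k\|f_j\|_{L^2}^{2p}\\
&=\Big(\mu^{\frac{d-k}2}L^\epsilon\prod_{j=1}^k\|f_j\|_{L^2}\Big)^{2p}.
\end{split}
\]
Together with \eqref{change}, this proves Theorems \ref{T2} and \ref{T3}. \qed

\end{document}
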